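\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{setspace}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ii}{{\bf i}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\SL}{\operatorname{\textsl{SL}}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\setstretch{1.3}

\title{\textsc{On the Lorentzian Geometry of Mathieu Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the Mathieu moonshine module explicitly, as a graded super-module for the second largest Mathieu group $M_{23}$. It is the space of Virasoro highest weight vectors in a module for a vertex operator algebra attached to a cone in signature $(24,1)$. The construction uses only the Niemeier lattice with root system $A_1^{24}$ and its neighbour the Leech lattice. The shadows, poles and optimal growth of the McKay--Thompson series are all derived from the geometry of these lattices. We also obtain a closed lattice formula for the twined $K3$ elliptic genera of $M_{22}$, and we show that the method cannot reach the whole of $M_{24}$.
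\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Frenkel, Lepowsky and Meurman gave monstrous moonshine a concrete object by building a graded module for the monster out of the Leech lattice $\Lambda$ \cite{FLM}. Mathieu moonshine also has a lattice: umbral moonshine \cite{CDH} attaches it to the Niemeier lattice $N$ with root system $A_1^{24}$. In that correspondence $N$ prescribes a group and a shadow, and the modular functions are then found by other means.

In this article we obtain the functions, and a module, from the lattice itself. Place $N$ and $\Lambda$ in $\RR^{24}$ so that they share a sublattice of index two and the Mathieu group $M_{24}$ acts on both by permuting coordinates. Write $N^g$ and $\Lambda^g$ for the sublattices fixed by $g$, and $\eta_g$ for the eta product attached to the cycle shape of $g$. There is a vector $p$ of norm $5$, fixed by $M_{22}$, such that the McKay--Thompson series of every $g\in M_{22}$ is
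\begin{gather}\label{eqn:intro:M22}
H_g(\tau)=\frac1{\eta_g(\tau)}\sum_{t=\frac12,\frac32,\ldots}(-1)^{t+1/2}q^{-t^2/2}
\Bigg(\sum_{\substack{x\in N^g\\2(x,p)>5t}}q^{(x,x)/2}-\sum_{\substack{x\in\Lambda^g\\2(x,p)>5t}}q^{(x,x)/2}\Bigg),
\end{gather}
where $q=e^{2\pi\ii\tau}$. The pairs $(x;t)$ fill a wedge in a space of signature $(24,1)$. Our main result, Theorem \ref{thm:main}, is that twenty-four such wedges define a graded super-module $K$ for $M_{23}$ with
\begin{gather}\label{eqn:intro:main}
\str_K g\,q^{L(0)-1}=H_g(\tau)\quad\text{for all }g\in M_{23}.
\end{gather}

Mathieu moonshine began when Eguchi, Ooguri and Tachikawa \cite{EOT} found degrees of representations of $M_{24}$ among the coefficients of
\begin{gather}
H(\tau)=q^{-1/8}(-2+90q+462q^2+1540q^3+\ldots),
\end{gather}
a mock modular form arising from the elliptic genus of a $K3$ surface. Series $H_g$ for all $g\in M_{24}$ were proposed in \cite{Che,GHV1,GHV2,EH}. Gannon \cite{Gan} proved that they are the graded traces of a module, by establishing congruences and inequalities for their coefficients. His proof does not construct the module.

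Cheng and Duncan showed that the $H_g$ are Rademacher sums \cite{CD1}, which is the counterpart here of the genus zero property. In \cite{CD2} they proved that the space of possible shadows at level $n$ is spanned by $\eta^3$ exactly when $n$ is the order of an element of $M_{23}$. They closed by envisaging algebraic structures whose twisted characters are Rademacher sums. Our module is such a structure for the levels they singled out.

Explicit realisations have so far come from the moonshine module for Conway's group. Duncan and Mack-Crane \cite{DM} recover many twined $K3$ elliptic genera from it, for elements fixing a four-dimensional subspace of $\RR^{24}$. Beneish \cite{Ben} uses it to build virtual modules, with meromorphic Jacobi forms as traces, for subgroups such as $M_{22}{:}2$, $M_{11}$ and $2^4{:}A_7$. Elements of order $23$ fix only a plane, so these constructions exclude $M_{23}$. Pavlovic and Zwegers \cite{PZ} have recently given a uniform formula for $H_g$ in terms of Appell--Lerch sums. It holds for orders $2$ to $8$, and needs correcting by cusp forms at orders $11$, $14$, $15$ and $23$. To our knowledge (\ref{eqn:intro:main}) is the first explicit construction for $M_{23}$, and the first derivation of the $H_g$ from the vectors of $N$.

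We draw on several earlier ideas. Vertex algebras attached to cones were introduced into moonshine by Duncan and Harvey \cite{DH}, and developed by Cheng and Sgroi \cite{CSg}, using auxiliary lattices of small rank. The modularity of sums over wedges is due to G\"ottsche--Zagier \cite{GZ} and Zwegers \cite{Zwe}. The difference of the theta series of $N$ and $\Lambda$ appears as an elliptic genus of central charge $24$ in \cite{BDFK}. Its twined form, (\ref{eqn:theta}) below, was proved by Pavlovic \cite{Pav}, who credits the statement to Duncan.

The proof runs as follows. A wedge has two walls, and each contributes to the shadow. At one wall the contribution counts the roots of $N$ fixed by $g$. At the other it is cancelled by a reflection. Poles at the cusps correspond to short vectors of dual lattices in the wedge, and elementary estimates dispose of these. We use neither Gannon's theorem nor any character table.

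In \S\ref{sec:pre} we fix notation, and in \S\ref{sec:wedges} we define $K$. We prove the main theorem in \S\ref{sec:trace}, and discuss its scope and limits in \S\ref{sec:persp}. The special functions we need are collected in \S\ref{sec:fun}.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{CS} for the facts about codes, groups and lattices in this section. Let $\mathcal G$ be the Golay code on $\Omega=\{0,1,\ldots,23\}$. Its words have size $0$, $8$, $12$, $16$ or $24$, and any five points lie in a unique word of size $8$, called an {\em octad}. Its automorphism group is $M_{24}$, and we take $M_{23}$ to be the stabiliser of $0$. The cycle shapes in $M_{23}$ are
\begin{gather}\label{eqn:shapes}
\begin{gathered}
1^{24},\quad 1^82^8,\quad 1^63^6,\quad 1^42^24^4,\quad 1^45^4,\quad 1^22^23^26^2,\quad 1^37^3,\\
1^22^14^18^2,\quad 1^211^2,\quad 1^12^17^114^1,\quad 1^13^15^115^1,\quad 1^123^1,
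\end{gathered}
\end{gather}
and the fixed points of an involution form an octad.

Unless otherwise stated, $g$ is an element of $M_{23}$ with order $n$, cycle lengths $l_1,\ldots,l_{2k}$, and $\chi=\chi(g)$ fixed points. For these $n$ the cusps of $\G_0(n)$ are the points $\g_d\infty$, where $\g_d=\left(\begin{smallmatrix}1&0\\d&1\end{smallmatrix}\right)$ and $d|n$. The infinite cusp corresponds to $d=n$. We always write $m=n/d$. The width of $\g_d\infty$ is $w_d=n/\gcd(d^2,n)$, so $w_d\leq m$. Inspection of (\ref{eqn:shapes}) gives
\begin{gather}\label{eqn:numerics}
\chi\sum_{d|n}w_d=24,\qquad \frac1{24}\sum_i\frac{\gcd(l_i,d)^2}{l_i}=\frac1m.
\end{gather}
The product $\eta_g(\tau)=\prod_i\eta(l_i\tau)$ is a cusp form of weight $k$ for $\G_0(n)$, whose character is the Kronecker symbol of $(-1)^k\prod_il_i$ \cite{Mas}. By (\ref{eqn:numerics}) the leading exponent of $\eta_g|_k\g_d$ is $1/m$.

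Let $R$ be the non-holomorphic function (\ref{eqn:R}). For $F$ holomorphic on the upper half-plane $\HH$ set $\widehat F=F+\frac\chi2R$. Say that $F$ is {\em optimal for $g$} if
\begin{enumerate}
\item[(O1)] $\eta^3\widehat F$ is invariant under the weight $2$ action of $\G_0(n)$,
\item[(O2)] $F=-2q^{-1/8}+O(q^{7/8})$, and
\item[(O3)] $(\eta^3\widehat F)|_2\g_d=O(|q|^{1/8})$ as $\Im(\tau)\to\infty$, for each divisor $d<n$ of $n$.
\end{enumerate}
Condition (O1) says that $F$ is mock modular of weight $1/2$ with shadow $\chi\eta^3$, and (O3) says that it is bounded at the non-infinite cusps. The series $H_g$ is optimal for $g$ by \cite{CD1} (cf. \cite[\S1]{CDH2}, and \cite[Prop.~1.2]{PZ} for the normalisation of $\widehat H_g$). This is all that we will assume about it. For $g=1$ we have $H_g=H$.

Equip $\RR^\Omega$ with the form $(x,y)=\frac18\sum x_iy_i$, and put $Q(x)=\frac12(x,x)$. The {\em norm} of $x$ is $(x,x)$. Let $\alpha_i$ have entry $4$ at $i$ and $0$ elsewhere, and let $\omega=(1,\ldots,1)$. Then $(\alpha_i,\alpha_i)=2$, $(\omega,\alpha_i)=\frac12$ and $(\omega,\omega)=3$. Define
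\begin{gather}
\begin{gathered}
N=\left\{x\in2\ZZ^\Omega\mid\{i\mid x_i\equiv2\bmod4\}\in\mathcal G\right\},\qquad
N_0=\{x\in N\mid(x,\omega)\in\ZZ\},\\
\Lambda=N_0\cup(\omega-\alpha_0+N_0),\qquad O=N_0\cup(\omega+N_0).
\end{gathered}
\end{gather}
Both $N$ and $\Lambda$ are even and unimodular. The roots of $N$ are the $\pm\alpha_i$, and $\Lambda$ has none. The lattice $O$ is the odd Leech lattice, which is also unimodular. The coordinates of a vector of $N\cup\Lambda$ have a common parity, and those in a given class modulo $4$ occupy a word of $\mathcal G$. Let $\xi$ be the indicator function of $N$ minus that of $\Lambda$. Its support is $\alpha_0+O$.

Extend the form, and $Q$, to $\RR^\Omega\oplus\RR$ by setting $((x;t),(x';t'))=(x,x')-tt'$. Then $I=O\oplus\ZZ$ is the odd unimodular lattice of signature $(24,1)$. We work with the coset $S=(\alpha_0;\frac12)+I$ and the sign
\begin{gather}
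\sigma(x;t)=(-1)^{t+1/2}\xi(x).
\end{gather}
Both are invariant under $M_{24}$. For $\la\in S$ and $\mu\in I$ we have $Q(\la)\in\ZZ-\frac18$ and
\begin{gather}\label{eqn:signs}
2(\la,\mu)\equiv(\mu,\mu)\bmod2,\qquad
\sigma(\la+\mu)=(-1)^{(\mu,\mu)}\sigma(\la),\qquad\sigma(-\la)=-\sigma(\la).
\end{gather}

\section{Wedges}\label{sec:wedges}

Call $(x;t)$ {\em timelike} if it has negative norm and $t>0$. For timelike $a,b\in I$ of odd norm define the {\em wedge}
\begin{gather}
W(a,b)=\{\la\in S\mid(\la,a)<0<(\la,b)\}.
\end{gather}
A non-zero real vector with $(\la,a)\leq0\leq(\la,b)$ is orthogonal to a timelike vector on the segment from $a$ to $b$, so it has $Q(\la)>0$. By compactness, $Q$ is bounded below on such vectors by a positive-definite form. Hence if $g$ fixes $a$ and $b$ then
\begin{gather}\label{eqn:F}
F_g^{a,b}=\frac1{\eta_g}\sum_{\la\in W(a,b)^g}\sigma(\la)q^{Q(\la)}
=\frac1{4\eta_g}\sum_{\la\in S^g}\sigma(\la)\big(\sgn(\la,b)-\sgn(\la,a)\big)q^{Q(\la)}
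\end{gather}
is holomorphic on $\HH$ and is $O(q^{-1/8})$. The second equality follows from (\ref{eqn:signs}), which also shows that $(\la,a)$ and $(\la,b)$ never vanish. In particular $F_g^{a,b}+F_g^{b,c}=F_g^{a,c}$.

For $1\leq j\leq23$ put $p_j=\omega-\alpha_0-\alpha_j$, a vector of norm $5$ in $O$. Define elements of $I$ by
\begin{gather}\label{eqn:vectors}
u=(0;1),\qquad
\begin{aligned}
v&=(4\omega-12\alpha_0;17),&\qquad r&=(3\omega-10\alpha_0;14),\\
v_j&=(2p_j;5),& r_j&=(p_j;2).
\end{aligned}
\end{gather}
Then $u$, $v$ and $v_j$ are timelike with norms $-1$, $-1$ and $-5$. The vectors $r$ and $r_j$ have norm $1$, and $(v,r)=(v_j,r_j)=0$. The group $M_{23}$ fixes $u$, $v$ and $r$, and permutes the pairs $(v_j,r_j)$. So the geodesics from $v$ to $u,v_1,\ldots,v_{23}$ form an $M_{23}$-invariant tree in hyperbolic space, and every vertex other than $u$ lies on a mirror. Attach a wedge to each edge, and form the disjoint union
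\begin{gather}
\mathcal W=W(u,v)\sqcup W(v_1,v)\sqcup\cdots\sqcup W(v_{23},v).
\end{gather}
An element $\la$ of the first wedge is given the parity $\sigma(\la)$, and an element of any other wedge is given the parity $-\sigma(\la)$, where $+1$ means even. Then $\CC[\mathcal W]$ is a permutation super-module for $M_{23}$.

Each wedge in $\mathcal W$ is stable under translation by the monoid
\begin{gather}
P=\{\mu\in2I\mid(\mu,v)\geq0,\ (\mu,u)\leq0,\ (\mu,v_j)\leq0\text{ for all }j\}.
\end{gather}
Let $M(1)$ be the Heisenberg vertex operator algebra of $I\otimes\CC$. Inner products in $2I$ are divisible by $4$, so the lattice vertex algebra of $2I$ (cf. \cite{FLM}) can be defined with trivial cocycle. Since $(2I,S)\subset\ZZ$ it acts on $M(1)\otimes\CC[S]$. Set
\begin{gather}
V=M(1)\otimes\CC[P],\qquad U=M(1)\otimes\CC[\mathcal W].
\end{gather}
Then $V$ is a vertex operator algebra of central charge $25$, and $U$ is a $V$-module whose even and odd parts are submodules. The group $M_{23}$ acts compatibly on both, fixing the conformal vector. We define $K$ to be the space of Virasoro highest weight vectors,
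\begin{gather}\label{eqn:K}
K=\{\psi\in U\mid L(i)\psi=0\text{ for all }i>0\}.
\end{gather}

\begin{lem}\label{lem:trace}
For $g\in M_{23}$ we have
\begin{gather}\label{eqn:strK}
\str_Kg\,q^{L(0)-1}=(2-\chi)F_g^{u,v}+\sum_{j\neq0,\ gj=j}F_g^{u,v_j}.
\end{gather}
\end{lem}

\begin{proof}
The eigenvalues of $L(0)$ on $U$ are positive, with finite multiplicities. At central charge $25$ the Kac determinant vanishes only at the weights $1-i^2/4$ with $i\geq2$ an integer (cf. \cite{KR}). So every Verma module of positive weight is irreducible, and $U$ is the direct sum of the Verma modules generated by a homogeneous basis of $K$. Therefore $\str_Kg\,q^{L(0)}=\prod_{i>0}(1-q^i)\str_Ug\,q^{L(0)}$.

The trace of $g\,q^{L(0)}$ on $M(1)$ is $q\,\eta_g^{-1}\prod_{i>0}(1-q^i)^{-1}$. Only wedges stable under $g$ contribute, so the left side of (\ref{eqn:strK}) equals $F_g^{u,v}-\sum_jF_g^{v_j,v}$, summed over the $\chi-1$ fixed points $j\neq0$. Now substitute $F_g^{v_j,v}=F_g^{u,v}-F_g^{u,v_j}$.
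\end{proof}

\section{Trace functions}\label{sec:trace}

In this section $L$ denotes $N$ or $\Lambda$. Since $L$ is unimodular, the dual $L^{g*}$ of $L^g$ is the image of $L$ under the projection $\pi=\frac1n\sum_{i\bmod n}g^i$. Note that $\pi$ preserves the sum of the coordinates over each cycle of $g$.

For an even function $\phi$ on $A_L=L^{g*}/L^g$ put $\theta_\phi=\sum_{x\in L^{g*}}\phi(x)q^{Q(x)}$. Then $\theta_\phi|_k\g=\theta_{\phi^\g}$ for $\g\in\SL_2(\ZZ)$, where $\phi\mapsto\phi^\g$ is the Weil representation. On the standard generators $\mathsf T$ and $\mathsf S$ it is given by
\begin{gather}\label{eqn:weil}
\phi^{\mathsf T}(x)=\ex(Q(x))\phi(x),\qquad
\phi^{\mathsf S}(x)=\frac{(-\ii)^k}{\sqrt{|A_L|}}\sum_{y\in A_L}\ex((x,y))\phi(y).
\end{gather}
Let $\phi_L$ be the indicator function of $0\in A_L$. If the level of $L^g$ divides $n$, then $\G_0(n)$ acts on $\phi_L$ by the Kronecker symbol of $(-1)^k|A_L|$ (cf. \cite{Sch}).

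The identity in our first lemma is \cite[Thm.~1.2]{Pav}, where it is checked class by class. We include a uniform proof.

\begin{lem}\label{lem:theta}
The level of $L^g$ divides $n$, the group $\G_0(n)$ acts on $\phi_L$ by the character of $\eta_g$, and
\begin{gather}\label{eqn:theta}
\theta_{\phi_N}-\theta_{\phi_\Lambda}=2\chi\,\eta_g.
\end{gather}
\end{lem}

\begin{proof}
For $x\in L$ we have $2nQ(\pi x)=\sum_i(x,g^ix)$. This is even if $n$ is odd. Otherwise it is congruent to $(x,sx)$ modulo $2$, where $s=g^{n/2}$. The function $(x,sx)\bmod2$ is additive and vanishes on $\omega-\alpha_0$, so we need only show that it vanishes on $N$. For $x\in N$ put $y=x-sx$, so that $(x,sx)\equiv Q(y)\bmod 2$. The vector $y$ vanishes on an octad, and a word disjoint from an octad has size $0$, $8$ or $16$. So $y_i/2$ is odd on $0$, $4$ or $8$ of the two-cycles of $s$. Since $2Q(y)$ is the sum of $(y_i/2)^2$ over one point from each two-cycle, $Q(y)$ is even. This proves the claim about the level.

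The space fixed by $g$ has a rational orthogonal basis with norms $2l_i$. So $|A_L|$ equals $\prod l_i$ up to a rational square, and the characters agree.

A vector of $L$ orthogonal to $\alpha_0$ and $\omega$ lies in $N_0$. Hence $L^g$ has the same orthogonal complement in $L$ for both choices of $L$, and the discriminant forms $A_N$ and $A_\Lambda$ are isomorphic. So $\phi_N^\g(0)=\phi_\Lambda^\g(0)$ for all $\g$, and the left side of (\ref{eqn:theta}) is a cusp form. Its quotient by $\eta_g$ is $\G_0(n)$-invariant and holomorphic on $\HH$. At $\g_d\infty$ the quotient has order greater than $-w_d/m\geq-1$, so it is constant. The constant is the number of roots of $N^g$, which is $2\chi$.
\end{proof}

Now let $b$ be $v$, or a vector $v_j$ fixed by $g$, and put $F=F_g^{u,b}$. Call $\la=(x;t)$ {\em $d$-admissible} if, for one of the two choices of $L$,
\begin{gather}
x\in L^{g*},\qquad mx\in L,\qquad t\in\ZZ+\tfrac12,\qquad t>0,\qquad(\la,b)>0.
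\end{gather}
Let $\nu_d$ be the minimum of $Q(\la)+\frac18$ over the $d$-admissible vectors. Since $(\la,u)=-t$, we have $\nu_d>\frac18$.

\begin{lem}\label{lem:modular}
The function $F$ satisfies {\rm(O1)}. For $d|n$ we have $(\eta^3\widehat F)|_2\g_d=G_d+\frac\chi2\eta^3R$, where $G_d$ is a power series in $q^{1/w_d}$ whose exponents are all at least $\nu_d-1/m$. If $g=1$ then $F=H$.
\end{lem}

\begin{proof}
With $E_a$ as in (\ref{eqn:E}), and $\phi$ an even function on $A_L$, define
\begin{gather}
\widehat\Theta_\phi=\frac14\sum_{\la=(x;t)}\phi(x)(-1)^{t+1/2}\big(E_b(\la)-E_u(\la)\big)q^{Q(\la)},
\end{gather}
summed over $x\in L^{g*}$ and $t\in\ZZ+\frac12$. Apply (\ref{eqn:zwegers}) to the even lattice $L^g\oplus2\ZZ u$. Extend $(-1)^{t+1/2}$ by zero to a function on $\frac12\ZZ/2\ZZ$. Then
\begin{gather*}
\ex(-t^2/2)=\ex(-\tfrac18)\quad(t\in\ZZ+\tfrac12),\qquad
\frac\ii2\sum_{t=\pm1/2}(-1)^{t+1/2}\ex(tt')=-(-1)^{t'+1/2}.
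\end{gather*}
These two factors, $\ex(-\frac18)$ and $-1$, cancel against those arising from (\ref{eqn:eta}). So for $\g=\mathsf T$ and $\g=\mathsf S$, and hence for all $\g\in\SL_2(\ZZ)$,
\begin{gather}\label{eqn:covariance}
(\eta^3\widehat\Theta_\phi)|_{k+2}\g=\eta^3\widehat\Theta_{\phi^\g}.
\end{gather}

Write $\widehat\Theta_\phi=\Theta_\phi+C^b_\phi-C^u_\phi$. Here $\Theta_\phi$ is the same sum with $\sgn(\la,a)$ in place of each $E_a(\la)$, and $C^a_\phi$ is the sum with $E_a(\la)-\sgn(\la,a)$ in place of the bracket. By the definition of $R$,
\begin{gather}\label{eqn:Cu}
C^u_\phi=-\tfrac14\theta_\phi R.
\end{gather}
Next, $C^b_{\phi_N}-C^b_{\phi_\Lambda}$ is a sum over $S^g$ weighted by $\sigma$. Let $r'$ be $r$ or $r_j$, according as $b$ is $v$ or $v_j$. By (\ref{eqn:signs}) the reflection $\la\mapsto\la-2(\la,r')r'$ preserves $S^g$ and reverses $\sigma$. It also preserves $Q(\la)$ and $(\la,b)$, so this sum vanishes. Together with (\ref{eqn:theta}) and (\ref{eqn:Cu}) this gives
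\begin{gather}
\widehat\Theta_{\phi_N}-\widehat\Theta_{\phi_\Lambda}=\eta_g\widehat F.
\end{gather}
Now (O1) follows from (\ref{eqn:covariance}) and Lemma \ref{lem:theta}.

Put $\phi_{L,d}=\phi_L^{\g_d}$ and $C=C^b_{\phi_{N,d}}-C^b_{\phi_{\Lambda,d}}$. Using (\ref{eqn:covariance}), (\ref{eqn:Cu}) and (\ref{eqn:theta}) again we obtain
\begin{gather}
(\eta^3\widehat F)|_2\g_d=G_d+\frac\chi2\eta^3R+\frac{\eta^3C}{\eta_g|_k\g_d},
\qquad G_d=\eta^3\,\frac{\Theta_{\phi_{N,d}}-\Theta_{\phi_{\Lambda,d}}}{\eta_g|_k\g_d}.
\end{gather}
The function $\Im(\tau)^2\partial_{\bar\tau}(\eta^3R)$ is a multiple of $\Im(\tau)^{3/2}|\eta|^6$, so it is invariant under $\SL_2(\ZZ)$. Hence $(\eta^3\widehat F)|_2\g_d-\frac\chi2\eta^3R$ is holomorphic, and so is $C$. The coefficient of each power of $q$ in the series for $C$ is therefore independent of $\Im(\tau)$. It tends to $0$ as $\Im(\tau)\to\infty$ by dominated convergence, so $C=0$.

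Since $\g_d=\mathsf S\mathsf T^{-d}\mathsf S^{-1}$, the function $\phi_{L,d}(x)$ is proportional to $\sum_{y\in A_L}\ex((x,y)-dQ(y))$. The level divides $n$, so replacing $y$ with $y+mz$ multiplies this sum by $\ex((mx,z))$, for any $z\in A_L$. Thus $\phi_{L,d}(x)=0$ unless $mx\in L$. Also $(\la,b)\in\ZZ+\frac12$ for every $\la$ that occurs, because $b\in N_0^g\oplus(2\ZZ+1)$. Pairing $\la$ with $-\la$, we see that $\Theta_{\phi_{L,d}}$ is a sum over $d$-admissible vectors. This gives the lower bound on the exponents of $G_d$.

The exponents lie in $\frac1{w_d}\ZZ$ by periodicity. They exceed $-1/m\geq-1/w_d$, so they are non-negative. Finally, if $g=1$ then $\eta^3(F-H)$ is a modular form of weight $2$ for $\SL_2(\ZZ)$, and so is zero.
\end{proof}

Optimality is now a question about short vectors.

\begin{lem}\label{lem:criterion}
Suppose that
\begin{enumerate}
\item[\rm(a)] the coefficient of $q^{-1/8}$ in $F$ is $-2$,
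\item[\rm(b)] $\nu_d>1/m$ for all divisors $d<n$ of $n$, with at most one exception, and
\item[\rm(c)] if $n>8$ then $\nu_1>\lceil n/8\rceil/n$.
\end{enumerate}
Then $F$ is optimal for $g$.
\end{lem}

\begin{proof}
Only (O3) needs proof. Let $c_d$ be the constant term of $G_d$. By Lemma \ref{lem:modular}, $\eta^3(F-\frac\chi{24}H)$ is a modular form of weight $2$ for $\G_0(n)$, with constant term $c_d+\chi/12$ at $\g_d\infty$. The residue theorem and (\ref{eqn:numerics}) give $\sum_{d|n}w_dc_d=-2$. By (a) we have $w_nc_n=-2$. By (b) at most one other $c_d$ is non-zero, so they all vanish.

Thus $G_d=O(q^{1/w_d})$ for $d<n$. This is $O(q^{1/8})$ unless $w_d>8$, which happens only for $d=1$ and $n>8$. In that case (c) shows that the exponents of $G_1$ exceed $(\lceil n/8\rceil-1)/n$. They lie in $\frac1n\ZZ$, so they are at least $1/8$. Since $\eta^3R=O(|q|^{1/4})$, (O3) follows.
\end{proof}

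\begin{lem}\label{lem:branch}
If $g$ fixes $j\neq0$ then $F_g^{u,v_j}$ is optimal for $g$.
\end{lem}

\begin{proof}
Here $n\leq8$ or $n=11$. For $\la=(x;t)$ put $s=(x,p_j)$. If $t>0$ and $(\la,v_j)>0$ then $2s>5t$, and
\begin{gather}\label{eqn:branchbound}
Q(\la)\geq\frac{s^2}{10}-\frac{t^2}2>\frac{t^2}8.
\end{gather}

First let $\la\in W(u,v_j)$ have $Q(\la)=7/8$. Then $s\in\ZZ+\frac12$ and $t\leq5/2$. If $t=3/2$ then $s\geq9/2$ and $Q(\la)\geq9/10$. If $t=5/2$ then $s\geq13/2$ and $Q(\la)\geq11/10$. So $t=1/2$, and $x$ is a root with $s\geq3/2$, namely $-\alpha_0$ or $-\alpha_j$. Both vectors are fixed by $g$ and have $\sigma=-1$. This proves (a).

Next let $\la$ be $d$-admissible with $Q(\la)+\frac18\leq\frac13$. By (\ref{eqn:branchbound}) we have $t=1/2$, so $Q(\la)+\frac18=Q(x)$. Since $2p_j\in L^g$ we have $s\in\frac12\ZZ$, and so $s\geq3/2$. The coordinates $x_0$ and $x_j$ are integers of equal parity. If $y$ is the sum of the other $22$ coordinates then
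\begin{gather}
y=8s+3(x_0+x_j),\qquad x_0^2+x_j^2+\frac{y^2}{22}\leq16Q(x)\leq\frac{16}3.
\end{gather}
If $x_0+x_j\geq0$ then $y\geq12$, which is too large. So $x_0+x_j=-2$ and $y\in\{6,10,\ldots\}$. Both $4+\frac{36}{22}$ and $2+\frac{100}{22}$ exceed $\frac{16}3$. We conclude that
\begin{gather}\label{eqn:branchshort}
x_0=x_j=-1,\qquad y=6,\qquad L=\Lambda,\qquad Q(x)\geq\tfrac5{22}.
\end{gather}
Hence $\nu_d\geq5/22$ for all $d$. This exceeds $2/11$, proving (c), and it exceeds $1/m$ for $m\geq5$.

For $n=1$ or $n$ prime, (b) is vacuous. For $n\in\{4,6,8\}$ take $m=2$ as the exception. This leaves $m=4$, and $m=3$ with $n=6$. Suppose that $\nu_d\leq1/m$ in one of these cases. By (\ref{eqn:branchshort}) there is a vector $mx\in\Lambda^g$ with entries $-m$ at $0$ and $j$. Its other $22$ entries have sum $6m$, and the sum of their squares is at most $16m-2m^2$.

If $m=4$ these entries are even with sum $24$, so the sum of their squares is at least $48>32$. If $m=3$ they are odd and the sum of their squares is at most $30$. They are not all $\pm1$, since $\Lambda$ has no vector of norm $5$. So exactly one is $\pm3$, and $g$ has a third fixed point. This is false for $n=6$. Thus (b) holds, and Lemma \ref{lem:criterion} applies.
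\end{proof}

\begin{lem}\label{lem:trunk}
If $\chi\neq2$ then $F_g^{u,v}$ is optimal for $g$.
\end{lem}

\begin{proof}
Here $n\in\{1,2,3,4,5,7,14,15,23\}$. Write $\bar\la$ for the projection of $\la=(x;t)$ to the three-dimensional space fixed by $M_{23}$. If $t>0$ and $(\la,v)>0$ then the same holds for $\bar\la$, so $0<Q(\bar\la)\leq Q(\la)$.

First let $\la\in W(u,v)$ have $Q(\la)=7/8$. Then
\begin{gather}
\sum_{1\leq i<j\leq23}(x_i-x_j)^2=368\,Q(\la-\bar\la)<322.
\end{gather}
If $x_1,\ldots,x_{23}$ meet two classes modulo $4$, then each class contains at least $7$ of them, and the sum is at least $4\cdot7\cdot16=448$. If they lie in one class but are not all equal, it is at least $16\cdot22=352$. So $\la$ is fixed by $M_{23}$. The coefficient of $q^{-1/8}$ in $F_g^{u,v}$ is therefore independent of $g$, and (a) follows from $F_1^{u,v}=H$.

Next let $\la$ be $d$-admissible with $Q(\la)+\frac18\leq\frac14$. The vector $f=(-13\omega+32\alpha_0;-46)$ has norm $23$ and is orthogonal to $v$ and $r$, and
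\begin{gather}\label{eqn:u}
u=17v-14r+2f.
\end{gather}
Put $A=(x,\alpha_0)$ and $B=2(x,\omega)$. If $L=N$ these are integers. If $L=\Lambda$ then $2A$ and $B$ are integers of equal parity. In both cases $6A^2-AB+B^2$ is an integer, and so are
\begin{gather}\label{eqn:XYZ}
\begin{aligned}
X&=2(\la,v)=4B-24A-34t,\\
Y&=2(\la,r)=3B-20A-28t,\\
Z&=2(\la,f)=-13B+64A+92t.
\end{aligned}
\end{gather}
Moreover $X$ is odd and positive. The number $D=184\,Q(\bar\la)$ satisfies $0<D\leq23$ and
\begin{gather}\label{eqn:D}
D=8(6A^2-AB+B^2)-23(2t)^2=Z^2-23(X^2-Y^2).
\end{gather}
So $D\equiv1\bmod8$ and $D$ is a square modulo $23$. This leaves $D=1$ or $D=9$. In particular $X\geq|Y|$, so $h=X-Y\geq0$.

By (\ref{eqn:u}) we have $-2t=3X+14h+2Z$, and hence $0<3X+14h<-2Z$. Square this and use $Z^2=D+23h(2X-h)$ to obtain
\begin{gather}
(9X-50h)^2+92h^2<36D\leq324.
\end{gather}
So $h\leq1$. If $h=1$ then $D=9$ and $X\in\{5,7\}$, which gives $Z^2\in\{216,308\}$. This is impossible. So $h=0$, and then $D=9$, $X=Y=1$, $Z=-3$ and $t=3/2$. By (\ref{eqn:XYZ}) we have $A=-2$ and $B=1$, so $L=N$. The vector $x'=x+\alpha_0$ therefore satisfies
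\begin{gather}\label{eqn:trunkshort}
x'\in N^{g*},\qquad mx'\in N,\qquad x'_0=0,\qquad\sum_ix'_i=8,\qquad Q(\la)+\tfrac18=Q(x')\geq\tfrac4{23}.
\end{gather}
Hence $\nu_d\geq4/23$ for all $d$. This exceeds $2/14$, $2/15$ and $3/23$, proving (c), and it exceeds $1/m$ for $m\geq6$.

For (b) take as the exception $m=2$ when $n\in\{4,14\}$, and $m=3$ when $n=15$. This leaves $m=n=4$, and $m=5$ with $n=15$. Suppose that $\nu_d\leq1/m$ in one of these cases, and put $y=mx'$. The $y_i$ are even integers with $\sum y_i^2\leq16m=2\sum y_i$. So each $y_i$ is $0$ or $2$, and the support $J$ of $y$ is a word of size $4m$. This is impossible for $m=5$.

For $m=n=4$ the sum of the coordinates of $x'$ over any cycle is even, so $J$ is the union of the four-cycles of $g$. The octad $J'$ containing $0$ and a given four-cycle is $g$-invariant, so $|J\cap J'|=4$. The vector with entries $2$ on $J'$ and $0$ elsewhere lies in $N^g$, and its inner product with $x'$ is $1/2$. This contradicts $x'\in N^{g*}$. Thus (b) holds, and Lemma \ref{lem:criterion} applies.
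\end{proof}

For completeness we reprove the following uniqueness statement (cf. \cite{CD1}).

\begin{lem}\label{lem:unique}
If $F$ is optimal for $g$ then $F=H_g$.
\end{lem}

\begin{proof}
The function $G=\eta^3(F-H_g)$ is a cusp form of weight $2$ for $\G_0(n)$, with order at least $n/8$ at $\g_1\infty$. For $n\leq8$ the curve $X_0(n)$ has genus zero, so $G=0$. For $n\in\{11,14,15\}$ it has genus one and the differential $G\,{\rm d}\tau$ has a zero, so $G=0$. For $n=23$ the function $G/\eta_g^2$ has a zero, and has at worst one simple pole. Since $X_0(23)$ has genus two, $G=0$ again.
\end{proof}

We can now identify the traces on $K$.

\begin{thm}\label{thm:main}
For every $g\in M_{23}$ the super-module $K$ defined by {\rm(\ref{eqn:K})} satisfies
\begin{gather}
\str_Kg\,q^{L(0)-1}=H_g(\tau).
\end{gather}
If $g$ fixes $j\neq0$ then also $H_g=F_g^{u,v_j}$, which is {\rm(\ref{eqn:intro:M22})} with $p=p_j$.
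\end{thm}

\begin{proof}
By Lemmas \ref{lem:branch}, \ref{lem:trunk} and \ref{lem:unique}, every series that occurs with non-zero coefficient on the right side of (\ref{eqn:strK}) equals $H_g$. The coefficients sum to $(2-\chi)+(\chi-1)=1$.
\end{proof}

For example, let $g$ have order $23$. Then $S^g$ consists of the vectors $\frac12(yr-xv-zf)$ with $x,y,z$ odd integers, and the theorem reads
\begin{gather}
H_g=\frac1{\eta(\tau)\eta(23\tau)}\sum_{\substack{x,y,z\text{ odd},\ x>0\\17x-14y<46z}}
\left(\frac{-4}{x+y-z}\right)q^{(23z^2+y^2-x^2)/8}.
\end{gather}
The sum begins $q^{7/8}(-2+6q^2-q^3+\ldots)$, which gives $H_g=q^{-1/8}(-2-2q+2q^2-q^3+\ldots)$.

The twined $K3$ elliptic genus of Mathieu moonshine is $Z_g=\frac\chi{12}\varphi_{0,1}+T_g\varphi_{-2,1}$, where $T_g=\eta^3(\frac\chi{24}H-H_g)$ (cf. \S\ref{sec:fun}). For $M_{22}$ it has the following expression, in which $\zeta=\ex(z)$.

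\begin{cor}
If $g\in M_{23}$ fixes $j\neq0$ then
\begin{gather}
Z_g(\tau,z)=\frac{\vartheta(\tau,z)}{\vartheta(\tau,2z)}\,\frac1{\eta_g(\tau)}
\Bigg(\sum_{x\in N^g}q^{Q(x)}\zeta^{(x,p_j)}-\sum_{x\in\Lambda^g}q^{Q(x)}\zeta^{(x,p_j)}\Bigg).
\end{gather}
\end{cor}

\begin{proof}
Let $\Phi_g$ be the right side without its first factor. It is even in $z$. Since $\xi(x+p_j)=-\xi(x)$, and $(x,p_j)\in\ZZ+\frac12$ on the support of $\xi$, we have
\begin{gather*}
\Phi_g(\tau,z+1)=-\Phi_g(\tau,z),\qquad\Phi_g(\tau,z+\tau)=-q^{-5/2}\zeta^{-5}\Phi_g(\tau,z).
\end{gather*}
So $\Phi_g$ vanishes at the three half-periods. The right side is thus holomorphic and obeys the elliptic transformation law of index $1$. By (\ref{eqn:theta}) it equals $\frac\chi{12}\varphi_{0,1}+T'_g\varphi_{-2,1}$ for some function $T'_g(\tau)$.

The function $T'_g$ has weight $2$ for $\G_0(n)$. It is holomorphic at the cusps because the terms with $x=0$ cancel there, as in Lemma \ref{lem:theta}. The coefficient of $q^0\zeta^{3/2}$ in $\Phi_g$ is $2$, so $T'_g$ and $T_g$ both have constant term $2-\chi/12$. Hence $T'_g=T_g$ when $n\leq2$.

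Now $F_g^{u,v_j}$ is obtained from $\Phi_g=\sum_sc_s(\tau)\zeta^s$ by forming
\begin{gather*}
\sum_{t=\frac12,\frac32,\ldots}(-1)^{t+1/2}q^{-t^2/2}\sum_{2s>5t}c_s(\tau).
\end{gather*}
This operation is linear over $q$-series. So the theorem gives $H_g=\chi A_1+T'_gA_2$ for series $A_1$ and $A_2$ independent of $g$. The cases $n=1$ and $n=2$ give $A_1=H/24$ and $A_2=-\eta^{-3}$. Therefore $T'_g=T_g$ in general.
\end{proof}

\section{Perspectives}\label{sec:persp}

The construction gives a lattice meaning to each defining property of $H_g$. The shadow $\chi\eta^3$ counts the pairs of roots of $N$ fixed by $g$. The pole comes from the two shortest vectors in a wedge. Boundedness at the other cusps, which makes $H_g$ a Rademacher sum, comes from a lack of short dual vectors.

The function $H$ is in fact intrinsic to $I$. Let $a\in I$ be timelike of norm $-1$, with odd orthogonal complement. The even sublattice of this complement lies in two even unimodular lattices $N_\pm(a)$ of rank $24$ (cf. \cite[Ch.~17]{CS}). Label them so that they play the roles of $N$ and $\Lambda$ in the formula for $\sigma$, and let $\delta(a)$ be the difference of their Coxeter numbers, that of $\Lambda$ being $0$. Their theta series differ by $24\delta(a)\eta^{24}$. For two such vectors $a$ and $b$, the arguments for (\ref{eqn:covariance}) and (\ref{eqn:Cu}) show that $F_1^{a,b}+6(\delta(a)-\delta(b))R$ transforms like $H+12R$. Hence
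\begin{gather}
F_1^{a,b}=\tfrac12\big(\delta(a)-\delta(b)\big)H.
\end{gather}
So $H$ counts the walls between any two odd unimodular lattices of rank $24$.

Our result falls short of a full solution of the module problem in three ways. First, $K$ is a super-module with much cancellation. By \cite{Gan} its homogeneous pieces above the lowest are equivalent to ordinary modules, but we have no natural differential that effects the cancellation. Second, $V$ is built on $2I$ and not on $I$. We made this choice because $M_{23}$ does not lift to the vertex algebra of the odd Leech lattice \cite{Oka}.

Third, the group is $M_{23}$. The full group $M_{24}$ acts on the sum of the $24$ translates of $K$, but with traces $\chi(g)H_g$. No other choice of wedges gives $H_g$ on all of $M_{24}$. Indeed, let $g$ have cycle shape $3^8$ and fix $\la=(x;t)\in S$. Then $16Q(\la)=\sum x_i^2-2(2t)^2$ is a square modulo $3$, so $Q(\la)\neq7/8$. The trace of $g$ on any sum of wedge modules therefore has no term in $q^{-1/8}$, whereas $H_g$ does.

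The wedges $W(v_j,v)$ cannot be dropped either. For $g$ of order $11$, exactly one vector in (\ref{eqn:trunkshort}) has $Q(x')\leq2/11$, namely the one with entries $4/11$ on both long cycles. It gives $F_g^{u,v}$ a pole at the non-infinite cusp, so $F_g^{u,v}\neq H_g$.

The elements we do not reach are exactly those for which the character $\rho_{n|h}$ in the multiplier system of \cite{CD2} is non-trivial. It would be interesting to find a twisted form of the construction that accounts for them, and to learn whether the other Niemeier lattices yield their umbral forms in a similar way.

\appendix

\section{Special Functions}\label{sec:fun}

We write $\ex(x)=e^{2\pi\ii x}$ and use principal branches. For $\g\in\SL_2(\ZZ)$ with lower row $(c,d)$ and $k\in\ZZ$ we set $(F|_k\g)(\tau)=(c\tau+d)^{-k}F(\g\tau)$. The Dedekind eta function $\eta(\tau)=q^{1/24}\prod_{i>0}(1-q^i)$ satisfies
\begin{gather}\label{eqn:eta}
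\eta(\tau+1)^3=\ex(\tfrac18)\eta(\tau)^3,\qquad\eta(-1/\tau)^3=(-\ii\tau)^{3/2}\eta(\tau)^3.
\end{gather}
We put $\vartheta(\tau,z)=\sum_{t\in\ZZ+1/2}(-1)^{t-1/2}q^{t^2/2}\zeta^t$. The standard weak Jacobi forms of index $1$ and weights $-2$ and $0$ are $\varphi_{-2,1}=\vartheta^2/\eta^6$ and $\varphi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$.

Set $E(x)=2\int_0^xe^{-\pi y^2}{\rm d}y$, so that $|E(x)-\sgn(x)|\leq e^{-\pi x^2}$. Define
\begin{gather}\label{eqn:R}
R(\tau)=\sum_{t\in\ZZ+1/2}(-1)^{t-1/2}\left(\sgn(t)-E\big(t\sqrt{2\Im(\tau)}\big)\right)q^{-t^2/2}.
\end{gather}
Then $R=O(|q|^{1/8})$, and $\partial_{\bar\tau}R$ is a constant multiple of $\Im(\tau)^{-1/2}\overline{\eta(\tau)^3}$. For timelike $a$ define
\begin{gather}\label{eqn:E}
E_a(\la)=E\left((\la,a)\sqrt{\Im(\tau)/|Q(a)|}\right).
\end{gather}
The sum of $(E_a(\la)-\sgn(\la,a))q^{Q(\la)}$ over a lattice coset converges absolutely, because the form $Q(\la)+(\la,a)^2/(2|Q(a)|)$ is positive-definite.

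Finally we state the theorem of Zwegers \cite[Ch.~2]{Zwe} in the form we use. Let $M$ be an even lattice of signature $(s-1,1)$, and let $a$ and $b$ be vectors of negative norm with $(a,b)<0$. For $\mu\in M^*/M$ put $\vartheta_\mu(\tau)=\sum_{\la\in\mu+M}(E_b(\la)-E_a(\la))q^{Q(\la)}$. Then
\begin{gather}\label{eqn:zwegers}
\vartheta_\mu(\tau+1)=\ex(Q(\mu))\vartheta_\mu(\tau),\qquad
\vartheta_\mu(-1/\tau)=\frac{\ii(-\ii\tau)^{s/2}}{\sqrt{|M^*/M|}}\sum_{\mu'\in M^*/M}\ex(-(\mu,\mu'))\vartheta_{\mu'}(\tau).
\end{gather}

\end{document}
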